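# Optimal Comparison Complexity of EF1 for Identical Valuations, and a Near-Cubic Bound for Additive Valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamagata and Sumita compute a certified EF1 allocation of $m$ goods among $n$ agents with identical monotone valuations using $O(n\log n\log(m/n))$ comparison queries. We remove the factor $\log n$ and show that the deterministic query complexity is $\Theta(n\log(2m/n))$ for all $m>n\ge2$. For non-identical additive valuations we give a deterministic polynomial-time algorithm with $O(n^3\log m\cdot\min\{n,\log(n\log m)\})$ comparisons. The best previous bounds were $O(n^8\log m)$ comparisons and $O(n^5\log^2m)$ value queries. We also compute $k$-witness EF1 allocations for identical additive valuations with $O(nk\log(nk)\log m)$ comparisons.

## 1. Model, previous work, and results

There are $n\ge2$ agents and a set $M$ of $m>n$ goods. Agent $i$ has a monotone valuation $u_i:2^M\to\mathbb R_{\ge0}$ with $u_i(\emptyset)=0$. A *comparison query* names an agent $i$ and sets $X,Y$. The oracle *reports* one true statement, either $u_i(X)\le u_i(Y)$ or $u_i(X)\ge u_i(Y)$. Ties are broken arbitrarily, possibly inconsistently. Logarithms are to base 2.

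An allocation is a partition $(A_1,\dots,A_n)$ of $M$. It is *EF1* if, for all $i,j$ with $A_j\ne\emptyset$, some $g\in A_j$ satisfies $u_i(A_j-g)\le u_i(A_i)$. A good $g\in A_j$ is a *witness* if this inequality holds for every $i$.

An allocation is *$k$-witness EF1* if each $A_j$ comes with $\min\{k,|A_j|\}$ designated witnesses [YS]. For $k=1$ we say *certified EF1*; this is the strong EF1 of [CFSV].

For an additive valuation $u$, the *truncated proportional share* TPS is the largest $z$ with $\sum_g\min\{u(g),z\}\ge nz$. It is at least the maximin share (MMS) [BEF].

### Best previous results

**Identical valuations.** Bu, Li, Liu, Song and Tao [BLLST] introduced the model and used $O(n^2\log m)$ queries for additive valuations. The main theorem of Yamagata and Sumita [YS] gives certified EF1 for monotone valuations with $O(n\log n\log(2m/n))$ queries. For additive valuations they also guarantee $\frac12$-TPS within this bound.

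Feige [F] proved an $\Omega(n\log(m/n))$ lower bound, even for randomized communication protocols. The gap of $\log n$ is left open in [YS]. So is the question whether 2-witness EF1 can be computed with $o(m)$ queries.

**Non-identical additive valuations.** Lin, Liu, Tao and Zhou [LLTZ] recently obtained EF1 with $O(n^8\log m)$ comparisons, for both goods and chores. Dupré la Tour and Igarashi [DI] obtained EF1 for goods in polynomial time with $O(n^5\log^2m)$ value queries. They ask whether logarithmic dependence on $m$ can be combined with polynomial running time.

### New results

All our algorithms are deterministic and run in time polynomial in $n$ and $m$.

**Theorem 1.** For identical monotone valuations, a certified EF1 allocation can be found with $O(n\log(2m/n))$ comparisons. For all $m>n\ge2$, every deterministic EF1 algorithm needs $\Omega(n\log(2m/n))$ comparisons, even for identical additive valuations and without certificates.

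The upper bound is the main contribution. The lower bound is Feige's, supplemented by a short argument for $m$ close to $n$.

**Theorem 2.** For identical additive valuations, $O(n\log(2m/n))$ comparisons suffice to find a certified EF1 allocation in which every bundle is worth at least $\frac{n}{2n-1}\mathrm{TPS}$.

This improves both the query bound and the ratio in [YS]. The ratio is best possible, as $2n-1$ unit goods show [BEF].

**Theorem 3.** For arbitrary additive valuations, a certified EF1 allocation can be found with
$$O\bigl(n^3\log m\cdot\min\{n,\ \log(n\log m)\}\bigr)$$
comparisons.

This is always $O(n^4\log m)$. Two value queries simulate one comparison, so Theorem 3 improves the bounds for goods in both [LLTZ] and [DI]. It also answers the question of [DI].

**Theorem 4.** For identical additive valuations and $1\le k\le m$, a $k$-witness EF1 allocation can be found with $O(nk\log(nk)\log m)$ comparisons.

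This answers the question of [YS] on multiple witnesses. They prove that 3-witness EF1 implies $\frac47$-MMS for additive valuations. Hence, for identical additive valuations, EF1 together with $\frac47$-MMS costs $O(n\log n\log m)$ comparisons.

### Selection with ties

We use linear-time selection [BFPRT]: the $s$ lowest, or highest, of $r$ elements can be found with $O(r)$ comparisons.

Inconsistent ties cause no difficulty. During one selection, record the answers as a directed graph, and answer without a query whenever a directed path already orders the pair. The graph stays acyclic. Adding all arcs from strictly smaller to strictly larger values creates no cycle, because all values on a cycle would be equal. So the answers agree with a linear order that refines the order by value.

## 2. Identical monotone valuations

We prove a slightly more general statement, which is also needed for Theorem 2.

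**Proposition 5.** Let $f_1,\dots,f_n$ be monotone set functions on $m\ge1$ goods. Suppose one query compares $f_i(X)$ with $f_j(Y)$, for any $i,j,X,Y$. Then $O(n\log(2+m/n))$ queries suffice to find a partition $(A_1,\dots,A_n)$ and a good $g_j$ in each nonempty $A_j$ such that
$$f_j(A_j-g_j)\le f_i(A_i)\quad\text{for all }i.$$

Taking every $f_j$ to be the common valuation gives the upper bound in Theorem 1.

As in [YS], we repeatedly halve blocks of goods and repair the witnesses. The new ingredient is a repair with linear cost. It makes speculative moves and later undoes a bounded fraction of them, in the spirit of selection with soft heaps [KKZZ]. The sorting barrier in [YS, Appendix A] does not apply, because it requires each bundle to receive exactly one new good.

An *item* is a nonempty set of goods, and the items in use are disjoint. Each bundle is a stack of items. The *height* of stack $j$ is $f_j$ of the union of its items. The *base* of an item is the height of the part of its stack below it. We can store a height for later comparisons by storing the index $j$ and the set.

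A family of stacks is *balanced* if every base is at most the minimum height. By monotonicity, it suffices to check the top items.

**Lemma 6.** Given a balanced family of $r\ge1$ stacks and $p\ge r$ new items, $O(p)$ queries suffice to push at least $p/2$ of the new items so that the family is again balanced. No old item is moved.

*Proof.* The following procedure is called only when every stack outside $S$ has height at least $\tau$.

> **Raise$(S,\tau)$.** Repeat:
> 1. Compare each stack of $S$ with $\tau$. Delete from $S$ those reported to have height at least $\tau$. If $S$ is empty, return.
> 2. Let $b=\max\{1,\lfloor |S|/3\rfloor\}$. Select the set $B$ of the $b$ lowest stacks of $S$. Store the largest height $\sigma$ in $B$.
> 3. Push one new item onto each stack of $B$. These items form a *batch*.
> 4. If $b\ge2$, call Raise$(B,\sigma)$.

Run Raise on all stacks with $\tau=\infty$; step 1 does nothing in this outermost call. Stop all calls as soon as the last new item has been pushed. This eventually happens, since every iteration that does not return pushes an item.

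In step 2, the stacks of $S\setminus B$ have height at least $\sigma$. The stacks outside $S$ have height at least $\tau\ge\sigma$. So the recursive call satisfies its precondition. When that call returns, every stack has height at least $\sigma$.

Call a batch and its items *safe* if $b=1$ or if the recursive call following that batch has returned. In the first case the item was pushed onto a lowest stack. In the second case all its bases are at most $\sigma$, and all heights have reached $\sigma$. Heights never decrease during Raise. Thus every safe item has base at most the current minimum height.

When we stop, each call in progress has at most one unsafe batch. These batches have sizes at most $r/3,r/9,\dots$. Hence fewer than $r/2\le p/2$ items are unsafe.

Now find and store the minimum height $\mu$. For each stack, pop the top item as long as it is unsafe and its base is reported to be at least $\mu$. All heights remain at least $\mu$. Each remaining top item is old, or safe, or was reported to have base at most $\mu$. In all three cases its base is at most $\mu$. So the family is balanced, and fewer than $p/2$ items were popped.

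It remains to count queries. In step 2 we have $|S|\le5b$, so this step costs $O(b)$. Charge step 1 to the preceding batch of the same call or, in the first iteration of a recursive call, to the batch that caused the call. Each batch is charged $O(b)$. Only the last batch can be incomplete, so the values $b$ sum to at most $p+r\le2p$. Finding $\mu$ and popping cost $O(p)$. ∎

**Lemma 7.** Given a balanced family of $r\ge1$ stacks and any $p$ new items, $O(r+p)$ queries suffice to push all the new items so that the family is again balanced. No old item is moved.

*Proof.* If $p=0$, stop. If $r>p$, select the $p$ lowest stacks and work only with those. Apply Lemma 6, and recurse on the unplaced items.

We check that the restriction to $p$ stacks is valid. Let $\sigma$ be the minimum height of an omitted stack. All selected stacks initially have height at most $\sigma$. By induction, they end as a balanced family containing all $p$ new items.

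If some selected stack received nothing, every new base is at most its height, hence at most $\sigma$. Otherwise each selected stack received exactly one item, and again every new base is at most $\sigma$. Old bases are at most the old minimum height, which has not decreased. So the whole family is balanced.

The first level of recursion costs $O(r+p)$. It leaves at most $p$ stacks and at most $p/2$ items. The costs therefore sum to $O(r+p)$. ∎

*Proof of Proposition 5.* Partition the goods into at most $n$ items of size at most $\lceil m/n\rceil$. Insert them into $n$ empty stacks by Lemma 7.

Suppose that all goods are placed, the stacks are balanced, and every top item has at most $s$ goods. Find and store the minimum height $\mu$. For each stack $A_j$ whose top item $X$ is not a singleton, split $X$ into nonempty parts $X',X''$ of size at most $\lceil s/2\rceil$. Compare $f_j(A_j\setminus X'')$ with $\mu$.

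- If it is reported to be at most $\mu$, replace $X$ by $X'$ with $X''$ on top.
- Otherwise, replace $X$ by $X'$ and set $X''$ aside.

In both cases the height remains at least $\mu$, and the top item has base at most $\mu$. The stacks are therefore balanced. Reinsert the at most $n$ items set aside, using Lemma 7. Every top item now has at most $\lceil s/2\rceil$ goods.

This phase costs $O(n)$ queries. After $\lceil\log\lceil m/n\rceil\rceil$ phases, all top items are single goods. Take these as the $g_j$. ∎

### The lower bound in Theorem 1

Suppose a deterministic algorithm always uses at most $q$ queries.

*First, $q\ge n-1$.* Let $u$ give value 1 to each good in a set $G$ of size $n+1$, and value 0 to the rest. In an EF1 output, one bundle contains two goods $a,b\in G$, and every other bundle contains exactly one good of $G$.

Suppose $q\le n-2$. Then there is a nonzero vector $v\in\mathbb R^G$ with $v_a=v_b=0$ and $v(X\cap G)=v(Y\cap G)$ for every query $(X,Y)$ that was asked. Indeed, these are at most $n$ homogeneous equations in $n+1$ unknowns. Choose the sign of $v$ so that $v_c<0$ for some $c$.

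For small $\varepsilon>0$, the valuation $u+\varepsilon v$ is nonnegative and consistent with all answers. The holder of $c$ now has value less than 1. The bundle containing $a,b$ is worth at least 1 after any single removal. This violates EF1.

*Second, we include a counting proof of Feige's bound for deterministic algorithms.* Suppose $r=\lfloor m/(2n)\rfloor\ge1$. Fix $2nr$ goods. Consider all valuations in which exactly $nr$ of them have value 1 and all other goods have value 0. EF1 forces every bundle to have value exactly $r$.

If an allocation puts $s_j$ of the fixed goods in bundle $j$, the fraction of these valuations for which it is EF1 is
$$\frac{\prod_j\binom{s_j}{r}}{\binom{2nr}{nr}}\le 2\sqrt n\,r^{-(n-1)/2}.$$
Here we used $\binom sr\le2^s/\sqrt r$ and $\binom{2N}{N}\ge4^N/(2\sqrt N)$.

There are at most $2^q$ outputs, so $\frac{n-1}{2}\log r\le q+\log(2\sqrt n)\le3q$. Together with $q\ge n-1$, this gives $q=\Omega(n\log(2m/n))$. ∎

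## 3. Proof of Theorem 2

As in [YS], we use witnesses to detect large goods. By Proposition 5, compute a certified EF1 partition $B_1,\dots,B_{2n}$, and let $\beta=\min_j u(B_j)$. Let $W$ be the set of designated witnesses, enlarged arbitrarily to size $n$ if it is smaller. Every good outside $W$ is worth at most $\beta$.

Select the $n$ most valuable goods $s_1,\dots,s_n$ of $W$. Apply Proposition 5 to all other goods with $f_j(X)=u(X+s_j)$, and then add $s_j$ to bundle $j$. The result is certified EF1, where a singleton bundle has its only good as witness. The total cost is $O(n\log(2m/n))$.

Let $t$ be the minimum bundle value and $h$ the number of singleton bundles. Since $m>n$, we have $h<n$. Consider the designated witness $g$ of a non-singleton bundle. If $g\in W$, then $u(g)\le\min_j u(s_j)\le t$. Otherwise $u(g)\le\beta$. So each non-singleton bundle is worth at most $t+\max\{t,\beta\}$.

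If $\beta>t$, the non-singleton bundles have total value less than $2(n-h)\beta$. But their union contains at least $2n-h$ of the sets $B_j$, so it is worth at least $(2n-h)\beta$. This is a contradiction. Hence every non-singleton bundle is worth at most $2t$.

Let $z=\mathrm{TPS}$, and truncate the value of each good at $z$. A minimum bundle then has value at most $t$, and every other bundle has value at most $\max\{z,2t\}$. Thus
$$nz\le t+(n-1)\max\{z,2t\}.$$
If $z\ge2t$, this gives $z\le t$. Otherwise it gives $nz\le(2n-1)t$. In both cases $t\ge\frac n{2n-1}z$. ∎

## 4. Proof of Theorem 3

We set aside an *anchor* $G_i$, containing at most one good, for each agent $i$. We then partition the other goods into $Y_1,\dots,Y_n$ so that
$$e_i:=\max_j u_i(Y_j)-u_i(Y_i)\le u_i(G_i)\quad\text{for all }i.\tag{1}$$
The allocation $A_i=Y_i\cup G_i$ is then certified EF1. If $G_j$ is a single good, that good is a witness. If $G_j$ is empty, nobody envies $A_j$, so any of its goods is a witness. Anchors were used for special cases in [YS], and repeated halving of a few blocks is also used in [DI].

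To obtain (1), we cut the goods into a short list of blocks and hand them out in packets of $n$. Each packet can reduce the envy of one chosen agent. We plan all packets in advance, so that later packets cancel the envy caused by earlier ones.

Set
$$L=\lceil\log m\rceil,\qquad d=\min\bigl\{n,\ 1+\lfloor\log(14n^3(L+1))\rfloor\bigr\},\qquad w=nd,\qquad K=7w.$$
We will use $O(n^2KL)=O(n^3dL)$ queries, which is the claimed bound.

### 4.1 Handing out one packet

The first lemma is a query-efficient form of envy-cycle elimination [LMMS].

**Lemma 8.** With $O(n^2)$ queries, one can permute $n$ given bundles among the agents and order the agents so that nobody is worse off and nobody envies an earlier agent.

*Proof.* Initially all agents and bundles are *active*. Each active agent $i$ keeps a set $C_i$ of bundles other than her own, with two invariants:

- every bundle in $C_i$ is worth at least her own bundle to her;
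- every active bundle outside $C_i$ is worth at most her own bundle to her.

She also keeps the set $D_i$ of her $\lceil|C_i|/2\rceil$ best bundles in $C_i$, recomputed whenever $C_i$ changes. Initialization costs $O(n)$ queries per agent. While some agent is active, apply the first applicable rule.

1. If an active agent $i$ has $C_i=\emptyset$, give her the last free position in the order. Deactivate her and her bundle.
2. If an active agent $i$ has no active bundle in $D_i$, replace $C_i$ by $C_i\setminus D_i$.
3. Otherwise, each active agent $i$ points to the holder of an active bundle in $D_i$. Trade along a directed cycle. Each agent $i$ on the cycle compares the other members of $D_i$ with her new bundle. She replaces $C_i$ by those reported to be at least as good.

The invariants are preserved. In rule 3 this uses that the new bundle is at least as good as the old one and as every bundle in $C_i\setminus D_i$. An agent removed by rule 1 envies no active bundle, and the other active bundles are exactly those that go to earlier agents.

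Each change of $C_i$ costs $O(|C_i|)$ queries and at least halves $|C_i|$. So the process terminates after $O(n)$ queries per agent. ∎

The next lemma adapts the technique of picking in envy order, due to Biswas and Barman [BB].

**Lemma 9.** Let $Y_1,\dots,Y_n$ be the current bundles, $P$ a packet of $n$ disjoint unallocated sets (possibly empty), and $o$ an agent. Put $\gamma_o=\min_{Z\in P}u_o(Z)$, and $\gamma_i=0$ for $i\ne o$. With $O(n^2)$ queries, one can distribute $P$ and permute the bundles so that the new envies satisfy
$$e_i'\le\max\Bigl\{e_i-\gamma_i,\ \max_{Z\in P}u_i(Z)\Bigr\}\quad\text{for all }i.\tag{2}$$

*Proof.* Apply Lemma 8, which increases no $e_i$. In the resulting order, let each agent up to and including $o$ take her favorite remaining set of $P$.

Consider the difference $u_i(Y_j)-u_i(Y_i)$. If $j$ precedes $i$ or equals $i$, it was at most 0, so it is now at most $\max_{Z\in P}u_i(Z)$. If $j$ follows $i$, then either $j$ took nothing or $i$ chose before $j$, so the difference did not increase. If moreover $i=o$, then $j$ took nothing and the difference fell by at least $\gamma_o$. Thus (2) holds after this pass.

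Pad the remaining sets with empty sets to obtain $n$ sets. Apply Lemma 8 again, and let all agents pick in the new order. By the same argument, each envy ends at most at the larger of its previous value and $\max_{Z\in P}u_i(Z)$. So (2) still holds. ∎

### 4.2 Building the list of blocks

We build a binary forest whose nodes are *blocks* of goods. Blocks may be empty, and different nodes count as different blocks.

At level 0, partition $M$ arbitrarily into $2nK$ *live* blocks. Each agent owns $K$ *slots*. Fill the $nK$ slots with distinct live blocks. For each level $\ell=1,\dots,L$, do the following.

1. Split every live block into two children whose sizes differ by at most one. Each slot takes the child of its block that its owner prefers. The other $3nK$ children are *free*.
2. Each agent in turn reserves her $K$ best unreserved free blocks. The remaining $2nK$ free blocks are *retired* and appended to a list. The $2nK$ children not retired are the new live blocks.
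3. Each agent puts in her slots the best $K$ of her $2K$ slotted or reserved blocks. A block that remains slotted keeps its slot.

Step 3 never lowers the value of a slot to its owner. After that step, each slot of agent $i$ is worth at least as much to her as any block retired at this level. This is because her $K$ reserved blocks all have that property.

After level $L$, every live block has at most one good. Each agent $i$ in turn takes her best remaining live block as her anchor $G_i$. Append the other live blocks to the list, and call them *final*. Every final block $Z$ satisfies $u_i(Z)\le u_i(G_i)$ for all $i$.

Write the list as $Z_1,\dots,Z_T$. The list blocks and the anchors are the leaves of the forest, and they partition $M$. Their number is
$$T+n=2nK(L+1)\le14n^3(L+1).$$
By linear-time selection, the construction costs $O(n^2KL)$ queries.

The next lemma says that every retired block is followed by much more value, even when each later block is shared among at most $d$ claims.

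**Lemma 10.** Without further queries, one can compute integers $c_i(t)\ge0$ such that $\sum_i c_i(t)\le d$ for all $t$, and
$$\sum_{s>t}c_i(s)\,u_i(Z_s)\ge6w\,u_i(Z_t)\tag{3}$$
for every agent $i$ and every retired block $Z_t$.

*Proof.* Suppose $Z_t$ is retired at level $\ell$. At the end of that level, each of the $K$ slots of $i$ is worth at least $u_i(Z_t)$. Every leaf below a block that is live at that time or later is either an anchor or some $Z_s$ with $s>t$. Here and below, a leaf counts as lying below itself.

If $d=n$, put $c_i(s)=1$ for all $i,s$. At least $K-n\ge6w$ of these $K$ disjoint slot blocks have no anchor below them. This gives (3).

Now suppose $d<n$. We use the heavy–light counting argument [ST]. At each internal node, call the child with fewer leaves below it *small*, breaking ties arbitrarily. Passing from a small node to its parent at least doubles the number of leaves. So each leaf lies below at most $\lfloor\log(T+n)\rfloor\le d-1$ small nodes.

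For a slot, let $X_0,\dots,X_L$ be the blocks it holds at the ends of levels $0,\dots,L$. The slot makes one *claim* on the small child $S_h$ of $X_h$ for each $h<L$. It makes one further claim on $X_L$.

No two slots hold the same block at the end of a level. Hence every leaf lies below at most $d-1$ claims of the first kind and at most one of the second kind. Let $c_i(s)$ be the number of claims by slots of $i$ below which $Z_s$ lies. Then $\sum_i c_i(s)\le d$.

For a slot of $i$, the block $X_{h+1}$ is worth at least as much to $i$ as either child of $X_h$. Therefore $u_i(X_h)\le u_i(S_h)+u_i(X_{h+1})$, and so
$$u_i(Z_t)\le u_i(X_\ell)\le\sum_{h=\ell}^{L-1}u_i(S_h)+u_i(X_L).\tag{4}$$

The $n$ anchors lie below at most $nd=w$ claims in total. Thus at least $K-w=6w$ slots of $i$ have no anchor below any of their claims. For these slots, each block on the right of (4) is a disjoint union of leaves $Z_s$ with $s>t$. Summing (4) over these slots counts each such $Z_s$ at most $c_i(s)$ times. This gives (3). ∎

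### 4.3 Planning the packets

Give agent $i$ exactly $c_i(t)$ *copies* of index $t$, each of value $u_i(Z_t)$. A *window* of $i$ is a set of $w$ of her copies. Its *floor* is the least value of a copy in it.

**Lemma 11.** With $O(nT)$ queries in total, one can find pairwise disjoint windows for each agent $i$ with the following property. For every $t$, either $u_i(Z_t)\le u_i(G_i)$, or the windows of $i$ containing only indices greater than $t$ have floors summing to at least $u_i(Z_t)$.

*Proof.* Fix $i$, and write $x_t=u_i(Z_t)$.

*Epochs.* Scan $t=T,T-1,\dots,1$, starting in epoch 0 with the reference set $R_0=G_i$. Final blocks belong to epoch 0. When a retired block $Z_t$ is met during epoch $j-1$, compare it with $R_{j-1}$. If $x_t\ge u_i(R_{j-1})$ is reported, start epoch $j$ with the index $t_j=t$, and set $R_j=R_{j-1}\cup Z_t$. Otherwise $t$ joins the current epoch.

Let $E_j$ be the set of indices in epoch $j$, and let $r_j=u_i(R_j)$. By construction and additivity,
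$$x_t\le r_j\quad(t\in E_j),\qquad\qquad 2r_{j-1}\le r_j\le2x_{t_j}\quad(j\ge1).\tag{5}$$

*Windows within an epoch.* Suppose $i$ has $N$ copies of indices in $E_j$. Denote their values by $y_1\ge\dots\ge y_N$, and put $y_s=0$ for $s>N$. We do not sort them.

For all $q\ge0$ with $2^qw\le N$, select nested sets $H_q$ consisting of the best $2^qw$ copies. Working downward from the largest $q$, this costs $O(N)$ queries. Take $H_0$ as a window, if it exists. For $q\ge1$, cut $H_q\setminus H_{q-1}$ arbitrarily into $2^{q-1}$ windows.

The floors of these windows sum to at least
$$\frac12\sum_{q\ge0}2^q\,y_{2^qw}\ \ge\ \frac1{2w}\sum_{s>w}y_s\ \ge\ \frac1{2w}\sum_{t\in E_j}c_i(t)x_t-\frac{r_j}{2}.\tag{6}$$
The first inequality groups the ranks into the intervals $(2^qw,2^{q+1}w]$. The second uses $y_1,\dots,y_w\le r_j$.

*Verification.* If $t\in E_0$, then $x_t\le r_0=u_i(G_i)$. Now let $t\in E_j$ with $j\ge1$. The epochs $0,\dots,j-1$ consist exactly of the indices greater than $t_j$, and $t_j\ge t$. By (6), (3) and (5), the floors of their windows sum to at least
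$$\frac1{2w}\sum_{s>t_j}c_i(s)x_s-\frac12\sum_{h<j}r_h\ \ge\ 3x_{t_j}-\frac{r_j}2\ \ge\ r_j\ \ge\ x_t .$$

The scans cost at most $nT$ queries. The selections cost $O(\sum_{i,t}c_i(t))=O(dT)=O(nT)$. ∎

Now consider the windows of all agents together. Any $s$ of them contain $sw=snd$ copies. Each index has at most $d$ copies overall, so these windows contain at least $sn$ distinct indices.

Apply Hall's marriage theorem to $n$ clones of each window. It yields a choice of $n$ indices from every window in which no index is chosen twice. This is a bipartite matching computation and uses no queries.

The $n$ blocks chosen from a window of $i$ form a packet *owned* by $i$. Each of them is worth at least the floor of that window to $i$. Group the unchosen blocks arbitrarily into further packets of size $n$, with arbitrary owners, padding the last with empty sets. There are $\lceil T/n\rceil$ packets in total.

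### 4.4 Completing the proof

Start with empty bundles. Process the packets in increasing order of their smallest index, applying Lemma 9 with $o$ equal to the owner. This costs $O(n^2\lceil T/n\rceil)=O(nT)$ queries.

Write $\gamma_i(P)$ for the quantity $\gamma_i$ of Lemma 9 at packet $P$. Unrolling (2) shows that the final envy satisfies
$$e_i\le\max\Bigl\{0,\ \max_P\ \max_{Z_t\in P}\Bigl(u_i(Z_t)-\sum_{P'\text{ after }P}\gamma_i(P')\Bigr)\Bigr\}.$$

Let $Z_t\in P$. A window of $i$ containing only indices greater than $t$ yields a packet $P'$ processed after $P$, and $\gamma_i(P')$ is at least its floor. By Lemma 11, either $u_i(Z_t)\le u_i(G_i)$ or the subtracted sum is at least $u_i(Z_t)$. Hence $e_i\le u_i(G_i)$, which is (1).

The total number of queries is $O(n^2KL+nT)=O(n^3dL)$. Every step, including the matching, takes polynomial time. ∎

## 5. Proof of Theorem 4

We maintain a partition $(A_1,\dots,A_n)$ of $M$, and write $\mu=\min_j u(A_j)$. Each bundle contains at most $k$ disjoint nonempty *marked blocks*. It is *full* if it has $k$ of them. The *remainder* of a bundle is the set of its goods outside its marked blocks.

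Every marked block $X$ with $|X|\ge2$ comes with a split into nonempty parts $X^+,X^-$. One query labels the parts so that $u(X^+)\ge u(X^-)$. The *candidates* are the sets $X^+$ and the nonempty remainders of non-full bundles.

We maintain two invariants.

- **(I1)** Every marked block $X\subseteq A_j$ satisfies $u(A_j\setminus X)\le\mu$.
- **(I2)** Every marked block is worth at least as much as every candidate.

Initially one bundle is $M$ and nothing is marked. While there is a candidate, perform the following iteration.

1. Choose a most valuable candidate $Z$, and let $\lambda=u(Z)$. If $Z=X^+$, put $Y=X^-$ and replace the marked block $X$ by $X^+$. If $Z$ is a remainder, put $Y=Z$.
2. Let $A_j$ be the bundle containing $Y$, and let $A_i$ be a minimum bundle. If $i\ne j$ and $u(A_j\setminus Y)\ge u(A_i)$ is reported, move $Y$ to $A_i$.
3. Let $B$ be the bundle now containing $Y$. If $B$ is not full, let $R\supseteq Y$ be its remainder. Mark $R$ if $Z$ was a remainder or if $u(R)\ge\lambda$ is reported.
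4. If $R$ was marked and $R\ne Y$, give it the split $\{Y,R\setminus Y\}$. Split every other newly marked non-singleton block, including $X^+$, into parts whose sizes differ by at most one.

**(I1) is preserved.** Let $\mu$ be the minimum before the iteration. The test in step 2 ensures that the minimum does not decrease. Whether or not $Y$ moves, we have $u(B\setminus Y)\le\mu$. So a newly marked $R\supseteq Y$ satisfies (I1).

Suppose $Y$ moves. By (I2), every old marked block of the receiver is worth at least $\lambda\ge u(Y)$. By additivity, removing such a block from the enlarged bundle leaves value at most $\mu$. The other marked blocks of the sender still satisfy (I1), because the sender only shrinks.

It remains to check $X^+$ when $Z=X^+$. If $Y$ moves, removing $X^+$ from the new bundle leaves the same set as removing $X$ from the old bundle. If $Y$ stays, then $u(B\setminus X^+)\le u(B\setminus Y)\le\mu$.

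**(I2) is preserved.** After the iteration, every marked block is worth at least $\lambda$. This holds for old blocks by (I2), for $X^+$ by the choice of $\lambda$, and for $R$ by step 3.

Every candidate is worth at most $\lambda$. Indeed, a new candidate is one of the following:

- a subset of $Z$ or of $Y$;
- the set $R\setminus Y$, which was the remainder of a non-full bundle and hence an old candidate;
- an unmarked remainder $R$ that was reported to be worth at most $\lambda$.

**Query count.** Each iteration creates a mark or shrinks a marked block $X$ to $X^+$. Marks never disappear or change bundles, so at most $nk$ are created. Every split of a marked block after its first halves its size, up to rounding. Each mark is therefore shrunk at most $1+\lceil\log m\rceil$ times. So there are $O(nk\log m)$ iterations.

There are at most $nk+n$ candidates at any time, and an iteration changes $O(1)$ candidates and bundles. Keeping both collections sorted by binary insertion costs $O(\log(nk))$ queries per iteration.

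**Output.** At termination, all marked blocks are single goods, and by (I1) they are witnesses. A full bundle has $k$ of them. A non-full bundle has empty remainder, so all its goods are witnesses. The allocation is $k$-witness EF1. ∎

## 6. Remaining gaps

Theorems 1 and 2 are optimal up to constant factors. Theorem 3 is optimal in $m$ for each fixed $n$, and Theorem 4 for each fixed $n$ and $k$. For non-identical additive valuations, a factor of roughly $n^2$ remains between Theorem 3 and the lower bound.
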